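# Proper minimal surfaces whose Gauss map misses two points: interpolation and sharpness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every open Riemann surface admits a *proper* conformal minimal immersion into $\mathbb R^3$ whose Gauss map omits two antipodal points, with any given flux and any proper prescription of values on a closed discrete set. In $\mathbb R^n$ we obtain proper immersions, and proper embeddings for $n\ge5$, whose Gauss map is nondegenerate and omits $n$ hyperplanes in general position. We also prove that the number two is optimal on *every* open Riemann surface, even if only completeness is required.

## 1. Introduction

Throughout, $M$ is a connected open Riemann surface and $n\ge3$. The Gauss map of a conformal minimal immersion $X:M\to\mathbb R^n$ is $\mathcal G_X=[\partial X]:M\to\mathbb{CP}^{n-1}$. It is *nondegenerate* if its image lies in no hyperplane. For $n=3$ we identify it with the unit normal $M\to\mathbb S^2$.

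### Previous results

Alarcón, Fernández and López [2, 3] constructed on every $M$ a complete conformal minimal immersion whose Gauss map is nondegenerate and omits $n$ hyperplanes in general position. For $n=3$ it omits two antipodal points. Castro-Infantes [10, Theorem 1.1] showed that one can also prescribe its values on a closed discrete set. These constructions do not give properness.

Proper minimal surfaces of every conformal type were constructed by Alarcón and López [8]. Later work gave proper embeddings for $n\ge5$ [6], interpolation [1], control of the homotopy class [17], and continuous families [5]. These results do not control the omitted values of the Gauss map. In [7] the Gauss map is prescribed, but the surface need not be complete.

In the other direction, the Gauss map of a complete nonflat minimal surface omits at most four points if $n=3$ (Fujimoto [12]). In general it omits at most $n(n+1)/2$ hyperplanes in general position (Ru [16]).

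### New results

**Theorem A.** *Let $\Lambda\subset M$ be closed and discrete, $f:\Lambda\to\mathbb R^n$ a map, and $\mathfrak q:H_1(M,\Lambda;\mathbb Z)\to\mathbb R^n$ a homomorphism. There is a complete conformal minimal immersion $X:M\to\mathbb R^n$ such that:*

1. *$X|_\Lambda=f$, and $\operatorname{Im}\int_c\partial X=\mathfrak q(c)$ for all $c\in H_1(M,\Lambda;\mathbb Z)$;*
2. *$\mathcal G_X$ is nondegenerate and omits $n$ hyperplanes in general position, namely $z_{2j-1}\pm iz_{2j}=0$ for $1\le j\le n/2$ and, if $n$ is odd, $z_n=0$;*
3. *$X$ is proper if $f$ is proper, in particular if $\Lambda$ is finite;*
4. *$X$ is injective if $n\ge5$ and $f$ is injective.*

Every homomorphism $H_1(M;\mathbb Z)\to\mathbb R^n$ extends to $H_1(M,\Lambda;\mathbb Z)$, so the flux is arbitrary. Thus items 1 and 2 contain the main theorem of [10]. The improvement is items 3 and 4, whose hypotheses on $f$ are necessary. To my knowledge, the combination of items 2 and 3 is new already for $n=3$ and $\Lambda=\emptyset$.

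**Theorem B.** *For every $M$ there are a closed discrete set $\Lambda_0\subset M$, disjoint from any given closed discrete set, and a proper injective map $f_0:\Lambda_0\to\mathbb R^n$ with the following property. Let $X:M\to\mathbb R^n$ be any complete conformal minimal immersion extending $f_0$. If $n=3$, its Gauss map takes every value in $\mathbb S^2$, with at most two exceptions, infinitely often. For every $n$, it omits at most $2n-2$ hyperplanes in general position.*

Together, the two theorems determine which sets can always be omitted by complete interpolating surfaces in $\mathbb R^3$.

**Corollary C.** *Fix $M$ and a set $E\subset\mathbb S^2$. Every map from a closed discrete subset of $M$ to $\mathbb R^3$ extends to a complete conformal minimal immersion whose Gauss map omits $E$ if and only if $E$ has at most two points. Moreover, every proper such map extends to a proper conformal minimal immersion whose Gauss map omits exactly the two poles.*

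I do not obtain properness for a non-antipodal pair. For $n\ge4$, the number $n$ in Theorem A is optimal for $M=\mathbb C$ by Borel's theorem, but I do not determine the optimal number for each $M$.

### Method

The construction in [8] fixes one coordinate while deforming the others, and alternates the fixed coordinate. In $\mathbb R^3$, a deformation fixing a horizontal coordinate may create vertical normals. We therefore never fix a horizontal coordinate.

Instead we use bordered surfaces whose height is large along the entire boundary. The minimum principle then forces boundary singularities. We use essential singularities modelled on the singly periodic Enneper surface. These are proper ends, and they remain so under perturbation (§2). At each step we move the existing singularities far out in $M$ (§5), create new ones to raise the new boundary, and push the new low parts of the surface away horizontally (§4).

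## 2. Pieces

A *domain* is a compact, smoothly bounded, possibly disconnected subsurface $K\subset M$, with boundary $bK$. A compact set $E$ is *Runge* if $M\setminus E$ has no relatively compact component. For the finite unions of domains and arcs used below, this is equivalent to injectivity of $H_1(E)\to H_1(M)$.

Put $m=\lfloor n/2\rfloor$ and $Z_j=X_{2j-1}+iX_{2j}$. Write $X=(Z,Y)$, where $Z=Z_1$ and $Y=(X_3,\dots,X_n)$. Choose $\kappa>0$ so that $\mathbf e=\kappa(1,0,1,0,\dots)\in\mathbb R^{n-2}$ is a unit vector. The *height* of $X$ is $h=\langle Y,\mathbf e\rangle$. For $n=3$, simply $h=Y=X_3$.

A *datum* $(\omega,g,g_2,\dots,g_m)$ consists of a nowhere vanishing $(1,0)$-form and $m$ nowhere vanishing functions. It is holomorphic unless stated otherwise. It determines a $\mathbb C^n$-valued form $\Phi$, for which the equation $\partial X=\Phi$ reads

$$
\partial Z=\frac\omega g,\quad \partial\bar Z=-g\omega,\quad
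\partial Z_j=\frac{\kappa\omega}{g_j},\quad \partial\bar Z_j=\kappa g_j\omega\ \ (j\ge2),\quad
\partial X_n=\kappa\omega\ \ (n\text{ odd}).\tag{1}
$$

For the complex bilinear product, $\partial Y\cdot\partial Y=\omega^2$, so $\Phi\cdot\Phi=0$. Every solution $X=2\operatorname{Re}\int\Phi$ is therefore a conformal minimal immersion whose Gauss map omits the hyperplanes in Theorem A. We call $\Phi$, or $X$, *full* if the components of $\Phi$ are linearly independent over $\mathbb C$.

A datum on a punctured neighbourhood of $a$ has an *Enneper point* at $a$ if:

- $dg/g$ has a pole of order $\mu+1\ge2$ at $a$;
- the functions $v=\omega/dg,\ g_2,\dots,g_m$ extend holomorphically to $a$ with nonzero values.

Then $\partial Y=V\,dg$, where $V$ is holomorphic at $a$ and $V\cdot V=v^2$. Multiplying the entries of the datum by functions holomorphic and nonzero at $a$ preserves an Enneper point.

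**Definition.** A *piece* $(K,A,X)$ consists of a Runge domain $K$, a finite set $A\subset bK$, and a solution $X:K\setminus A\to\mathbb R^n$ of (1). Its datum is holomorphic near $K$, apart from Enneper points at $A$. The piece is *walled at height $R$* if:

- $h>R$ on $bK\setminus A$;
- as $p\to A$ along $bK$, we have $|g(p)|\to\infty$ and $\liminf h(p)/|g(p)|>0$.

Let $\widehat K$ be the union of $K$ and small closed discs around the points of $A$. A *$\delta$-perturbation* of the piece is a piece $(K,A,\widetilde X)$ with two properties. The quotients of corresponding entries of the two data are holomorphic and within $\delta$ of $1$ on $\widehat K$. Also, $|\widetilde X-X|<\delta$ at a fixed base point in each component of $\mathring K$.

**Lemma 2.1.** *Let $(K,A,X)$ be a piece.*

*(a) Setting $X=\infty$ on $A$ gives a continuous map $K\to\mathbb R^n\cup\{\infty\}$. As $\delta\to0$, its $\delta$-perturbations converge to it uniformly in the spherical metric.*

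*(b) If the piece is walled at height $R$, so are all sufficiently small perturbations. In this case, any inequality $h>R'$ on $J\setminus A$, with $J\subset bK$ closed, also persists.*

*Proof.* Fix $a\in A$. Choose a coordinate $z$ centred at $a$ such that $dg/g=(1+O(z))\,d\xi$, where $\xi=z^{-\mu}$. Near $a$ in $K\setminus\{a\}$, choose branches

$$\zeta=\log g,\qquad F=\int\frac\omega g=\int v\,d\zeta,\qquad G=-\int g\omega=-\frac12\int v\,d(g^2).$$

Then $Z=F+\bar G+\text{const}$ and $\zeta\sim\xi$. Put $\sigma=|\zeta|+|g|^2$, which tends to $\infty$ at $a$.

Let $D=\{|z|\le\rho\}$ be so small that $|d\zeta/d\xi-1|\le\frac12$ on it. Let $u$ be holomorphic on $D$, with supremum norm $\|u\|$. We claim that integrals in $K\cap D\setminus\{a\}$, from a base point on $bD$ to $p$, satisfy

$$
\Big|\int^p u\,d\zeta\Big|\le C\|u\|\,|\xi(p)|,\qquad
\Big|\int^p u\,d(g^k)\Big|\le\|u\|\big(3|g(p)|^k+C_D\big)\quad(k=1,2),\tag{2}
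$$

with $C$ independent of $D$. For the first estimate, integrate along $bD$ and then along a radius.

For the second, work on the universal cover of $D\setminus\{a\}$. Starting from $p$, move $\xi$ horizontally to the left with unit speed. Then $|g|$ decays at least like $e^{-t/2}$, so $\int|d(g^k)|\le3|g(p)|^k$ along this ray. If the ray meets $bD$, stop there. Otherwise follow it very far, move vertically to the negative real $\xi$-axis, and return along that axis to $bD$. The vertical segment contributes arbitrarily little, and the return contributes at most $3\max_{bD}|g|^k$. Since $\arg z$ has stayed bounded, a path of bounded length along $bD$ now leads to the base point. This proves (2).

Apply (2) to $v-v(a)$ and $V-V(a)$, with $D$ arbitrarily small. Writing $v_0=v(a)$ and $W=V(a)g$, we obtain, as $p\to a$,

$$F=v_0\zeta+o(|\zeta|),\qquad v_0G=-\tfrac12W\cdot W+o(\sigma),\qquad Y=2\operatorname{Re}W+o(\sqrt\sigma).\tag{3}$$

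Since $W\cdot W=2W\cdot\operatorname{Re}W-|W|^2$, it follows that

$$v_0G=\beta|g|^2+O(|g||Y|)+o(\sigma),\qquad \beta=\tfrac12|V(a)|^2>0.\tag{4}$$

We also have

$$\big|\zeta+t|g|^2\big|\ge\tfrac12\big(|\zeta|+t|g|^2\big)-2t\qquad(t\ge0).\tag{5}$$

This is clear if $\operatorname{Re}\zeta\ge0$. Otherwise it follows from $|g|<1$.

By (3) and (4), $\bar v_0Z=|v_0|^2\zeta+\beta|g|^2+O(\sqrt\sigma\,|Y|)+o(\sigma)$. Hence (5) gives

$$\sigma\le C\big(|Z|+|Y|^2\big)\quad\text{near }a.\tag{6}$$

For a $\delta$-perturbation, (2) gives

$$|\widetilde Z-Z|\le C\delta\sigma,\qquad|\widetilde Y-Y|\le C\delta(1+|g|)\tag{7}$$

on a fixed neighbourhood of $a$ in $K$. So (6) holds uniformly for all small perturbations, with a larger constant. Away from $A$ the perturbations converge uniformly. This proves (a). Part (b) follows from the second estimate in (7). ∎

## 3. Approximation and periods

This section adapts standard arguments: period-dominating sprays, convex integration, and general position, as in [4, 6, 7, 8]. We use Bishop's theorem [9]: a function continuous on a compact Runge set and holomorphic in its interior is a uniform limit of functions in $\mathcal O(M)$.

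**Lemma 3.1.** *Let $E$ be a compact Runge set, $A\subset\mathring E$ a finite set, and $\mathcal C\subset E\setminus A$ a finite, piecewise smooth, Runge graph. Consider a datum that is continuous on $E\setminus A$, holomorphic in the interior, and has Enneper points at $A$. Assume that $\Phi$ is full on every edge of $\mathcal C$.*

*(a) There is a holomorphic datum on $M\setminus A$ with the same integrals of $\Phi$ over all edges. Its quotients by the given datum extend over $A$ and are as close to $1$ on $E$ as desired.*

*(b) One can instead replace only $g$ by such a function on $M\setminus A$, keeping the other entries and all edge integrals unchanged.*

*(c) If $\phi$ is continuous and close enough to $1$ on $\mathcal C$, there is $u\in\mathcal O(M)$ such that $\phi e^u\Phi$ and $\Phi$ have the same edge integrals. One can take $u\to0$ locally uniformly as $\phi\to1$.*

*Proof.* Identify $\omega$ with a function by trivializing the canonical bundle. Near a point of $A$, each entry has the form $z^ke^S$ with $S$ meromorphic. By the Weierstrass and Mittag-Leffler theorems, dividing by a nowhere vanishing holomorphic function on $M\setminus A$ removes these singularities.

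The resulting map $E\to\mathbb C^*$ extends continuously to $M$, because $E$ is Runge. The extension is homotopic to a holomorphic map $s:M\to\mathbb C^*$. On $E$ our map is therefore $se^u$, and Bishop's theorem applies to $u$. This gives the required approximation, except for the edge integrals.

To correct them, replace $\omega$ by $e^u\omega$. The derivative of the edge integrals at $u=0$ is

$$u\longmapsto\Big(\int_\gamma u\Phi\Big)_{\gamma\text{ an edge}}.\tag{8}$$

By fullness, this map is surjective on continuous functions supported inside the edges. By Bishop's theorem, it is surjective on a finite-dimensional subspace of $\mathcal O(M)$. The implicit function theorem then corrects any sufficiently small change of the datum on $\mathcal C$ by a small $u$ in this subspace. This proves (a) and (c).

For (b), replace $g$ by $e^ug$. Only the first two forms in (1) change, and the derivative on an edge is $-(\int u\omega/g,\int ug\omega)$. These two forms are linearly independent, so the same argument applies. ∎

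**Lemma 3.2.** *Let $\gamma$ be a smooth arc, with the values of a datum prescribed at its endpoints, and let $\varepsilon>0$.*

*(a) Given $c\in\mathbb C^n$, there is a continuous full datum on $\gamma$ with these endpoint values and $\int_\gamma\Phi=c$, whose partial integrals stay within $\varepsilon$ of the segment $[0,c]$.*

*(b) If $\omega$ is given on all of $\gamma$, one can choose $g$ so that $\int_\gamma(\omega/g-\overline{g\omega})$ is within $\varepsilon$ of any given complex number.*

*Proof.* (a) The possible values of $\Phi/\omega$ contain a basis $\nu_1,\dots,\nu_n$ of $\mathbb C^n$. Choose $nN$ disjoint interior subarcs. Choose the functions of the datum so that $\Phi/\omega$ is constant on each subarc and runs cyclically through this basis. On the rest of $\gamma$, choose $\omega$ so that $\int|\Phi|<1/N$.

Write the integral still required as $\sum c_i\nu_i$. On each subarc with value $\nu_i$, extend $\omega$ continuously and without zeros so that $\int\omega=c_i/N$ and $\int|\omega|\le(|c_i|+1)/N$. The partial integrals then lie within $O(1/N)$ of $[0,c]$.

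(b) Start with any extension of $g$, and let $c\neq0$ be the required correction. On a very short subarc, make $\omega/g$ a constant multiple of arclength, with integral $c$. The integral of $g\omega$ there is very small. Join this to the old $g$ on still shorter arcs. ∎

**Lemma 3.3.** *Let $n\ge5$ and let $(K,A,X)$ be a connected full piece. Let $C\subset\mathring K$ be compact, and let $P\subset\mathring K$ be a nonempty finite set on which $X$ is injective. There are arbitrarily small perturbations that are injective on $C$, agree with $X$ on $P$, and have the same integrals of $\Phi$ over $H_1(\mathring K,P)$.*

*Proof.* The set $\mathcal D$ of pairs $p\ne q$ in $C$ with $X(p)=X(q)$ is compact, since $X$ is an immersion. It misses $P\times P$. For $(p,q)\in\mathcal D$, a path from $p$ to $q$ and a basis of $H_1(\mathring K,P)$ are therefore independent in $H_1(\mathring K,P\cup\{p,q\})$.

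Apply (8) to a graph that is a deformation retract of $K$ and has $P\cup\{p,q\}$ among its vertices. It shows that the integrals of $u\Phi$ over these classes can be prescribed arbitrarily. By compactness, one finite-dimensional space of functions $u\in\mathcal O(M)$ suffices for all pairs in a neighbourhood $\mathcal N$ of $\mathcal D$.

The small $u$ in this space for which $e^u\Phi$ has the original integrals over $H_1(\mathring K,P)$ form a manifold $\mathcal U$. They define maps $X_u$ equal to $X$ on $P$. After shrinking, $(u,p,q)\mapsto X_u(p)-X_u(q)$ is a submersion on $\mathcal U\times\mathcal N$. Since $\dim\mathcal N=4<n$, Sard's theorem gives arbitrarily small $u$ for which $X_u$ has no double point in $\mathcal N$. For small $u$ it has no other double points in $C$, by $C^1$-closeness. ∎

## 4. Three local constructions

The first construction handles interpolation points.

**Lemma 4.1 (model discs).** *Let $p\in M$, $q\in\mathbb R^n$, $r<|q|$ and $R\in\mathbb R$. Every neighbourhood of $p$ contains a disc $D$, with $p\in\mathring D$, carrying a piece $(D,\{a\},X)$ walled at height $R$ such that $X(p)=q$ and $|X|>r$.*

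*Proof.* On the $\zeta$-plane take $g=e^\zeta$, $\omega=dg$ and $g_j=1$. This gives the singly periodic Enneper surface $\mathcal E:\mathbb C\to\mathbb C\times\mathbb R\mathbf e$, with

$$h=2\operatorname{Re}g,\qquad Z=\zeta-\tfrac12\bar g^2=\zeta+\tfrac12|g|^2-\tfrac12\bar gh.$$

By (5), $\mathcal E$ is proper. On $\{h=0\}$ we have $Z=\zeta+\frac12e^{2\operatorname{Re}\zeta}$, which is injective. Thus, for $x\in\mathbb R$, the point $\zeta_0=x+i\pi/2$ is the only preimage of $\mathcal E(\zeta_0)$. In the coordinates $(Z,h)$, the tangent plane there is spanned by $(1,0)$ and $(i\sinh x,1)$. Up to a rotation $O$ of the $Z$-plane, every nonhorizontal plane occurs.

Choose $x$ and $O$ so that the tangent plane at $\zeta_0$ of

$$X_s=q+s\,O\big(\mathcal E-\mathcal E(\zeta_0)\big),\qquad s>0,$$

misses the closed ball of radius $r$ about $0$. These maps have the form (1), with $\omega$ and $g$ multiplied by constants.

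For large $s$ the whole surface $X_s$ misses the ball. Indeed, suppose that $|X_s(\zeta_s)|\le r$ along a sequence $s\to\infty$. Then $\mathcal E(\zeta_s)\to\mathcal E(\zeta_0)$, so $\zeta_s\to\zeta_0$. Every limit point of $X_s(\zeta_s)$ then lies in the tangent plane, a contradiction. Fix such an $s$.

Let $D$ be a smooth closed disc in the $t$-sphere that omits $0$ and agrees with $\{\operatorname{Im}t\ge0\}\cup\{\infty\}$ where $|t|\ge\frac12$. Substitute $\zeta=T+t^2$, with $T>0$ large. Then $t=\infty$ is an Enneper point, and $\zeta_0$ is attained at some $t_0\in\mathring D$. On $bD\setminus\{\infty\}$ we have $|\operatorname{Im}\zeta|\le\frac14$, hence

$$2\operatorname{Re}e^\zeta\ge|e^\zeta|\ge e^{T-1}.$$

Also $|e^\zeta|\to\infty$ as $t\to\infty$ along $bD$. So the piece is walled at height $R$ for large $T$. Finally, embed a neighbourhood of $D$ conformally in the given neighbourhood of $p$, sending $t_0$ to $p$. ∎

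The next lemma raises the height along a boundary segment. Its multiplier comes from Runge approximation and is uncontrolled near its singularities. It is, however, real on the segment, so monotonicity can replace estimates. Write $z=x+iy$ and $D^+=\{|z|\le1,\ y\ge0\}$.

**Lemma 4.2 (closing a wall).** *Let $h$ be harmonic near $D^+$, with $h(\pm1)>R$ and $h_x(-1)>0>h_x(1)$. There are a finite set $B\subset(-1,1)$ and a number $\varepsilon_0>0$ such that, for every $\delta>0$, there is a function $\phi=\varrho e^\Psi$ with the following properties.*

1. *The functions $\varrho$ and $\Psi$ are rational with real coefficients. The zeros and poles of $\varrho$ lie in $B$. The poles of $\Psi$ are the points of $B$, and $\Psi\to+\infty$ there along the real axis.*
2. *$|\phi-1|<\delta$ for $|z|\ge1$.*
3. *Let $\eta$ be holomorphic on $D^+$ with $|\eta-h_z|<\varepsilon_0$. Let $\widetilde h$ be a real function on $D^+\setminus B$ with $\widetilde h_z=\phi\eta$ and $|\widetilde h(i)-h(i)|<\varepsilon_0$. Then $\widetilde h>R$ on $[-1,1]\setminus B$. On the real axis near each $b\in B$, the function $\widetilde h$ increases towards $b$ from both sides, and $|\widetilde h_x|\ge c|\phi|$ for some $c>0$.*

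*Proof.* Let $x_1<\dots<x_N$ be the points where $h_x$ changes sign on $[-1,1]$. Then $N$ is odd. Put $x_0=-1$ and $x_{N+1}=1$. For $0\le k\le N$, choose $b_k\in(x_k,x_{k+1})$ with $h_x(b_k)\ne0$. Set

$$B=\{b_0,\dots,b_N\},\qquad\varrho(z)=\prod_{k=0}^N(z-b_k)^{(-1)^k}.$$

Then $\varrho(\infty)=1$, and

$$\varrho h_x\ge0\ \text{ on }(x_k,b_k),\qquad\varrho h_x\le0\ \text{ on }(b_k,x_{k+1}).\tag{9}$$

Choose $\theta>0$ with $h(\pm1)>R+2\theta$. Let $I\subset(-1,1)\setminus B$ be a union of disjoint closed intervals centred at all the zeros of $h_x$. Take them so short that $4\int_I|\varrho|(|h_z|+1)\,dx<\theta$.

Let $E$ be the union of $\{|z|\ge1\}\cup\{\infty\}$, the set $I$, and the vertical chords of the unit disc through $x_1,\dots,x_N$. Its complement has $N+1$ components, each containing one point of $B$.

Define a continuous function $\Psi_0$ on $E$ as follows. For $|z|\ge1$ put $\Psi_0=-\log\varrho$, using the branch vanishing at $\infty$. On $I$ put $\Psi_0=0$. On the upper half of the $k$-th chord, from its top point $w_k$ to $x_k$, choose $\Psi_0$ so that

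$$h(w_k)+2\operatorname{Re}\int_{w_k}^{x_k}\varrho e^{\Psi_0}h_z\,dz>R+2\theta.\tag{10}$$

This is possible because $h_z$ has isolated zeros. Extend to the lower halves by $\Psi_0(\bar z)=\overline{\Psi_0(z)}$.

By the theorems of Mergelyan and Runge, $\Psi_0$ is a uniform limit on $E$ of rational functions $\Psi$ with poles in $B$. Symmetrizing gives them real coefficients. Adding a small positive multiple of $\sum_k(z-b_k)^{-2\ell}$, with $\ell$ large, gives property 1. Close approximation gives property 2.

Integrate from $i$ along the unit circle and down the chords. By (10), we have $\widetilde h(x_k)>R+\theta$ for $0\le k\le N+1$, provided $\varepsilon_0$ and $\sup_E|\Psi-\Psi_0|$ are small. How small depends only on $h$, $\varrho$ and $\Psi_0$. Require also that $e^\Psi<2$ on $I$, that $\varepsilon_0<1$, and that $4\varepsilon_0<\inf_{[-1,1]\setminus I}|h_x|$. Thus $\varepsilon_0$ is independent of $\delta$.

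On the real axis $\phi$ is real, so $\widetilde h_x=2\phi\operatorname{Re}\eta$. Off $I$, this has the sign of $\varrho h_x$ and modulus at least $\frac12|\phi h_x|$. By (9), $\widetilde h$ increases off $I$ as one moves from any $x_k$ towards an adjacent point of $B$. Its total variation on $I$ is less than $\theta$. This proves property 3. ∎

The third construction is a López–Ros deformation [14] followed by a horizontal translation. It needs an argument because the piece is unbounded.

**Lemma 4.3 (pushing a disc).** *Let $(\Delta,B,(Z,Y))$ be a piece, where $\Delta$ is a disc and $v(b)=1$ for all $b\in B$. For every $r>0$ there are $\lambda>0$ and a piece $(\Delta,B,(Z^*,Y))$, with datum $(\omega,\lambda g,g_2,\dots,g_m)$, such that $|(Z^*,Y)|>r$.*

*Proof.* The primitives $F=\int\omega/g$ and $G=-\int g\omega$ are defined on all of $\Delta\setminus B$. Put $\Sigma=\{p\in\Delta\setminus B:|Y(p)|\le r\}$.

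We first show that $F(\Sigma)\ne\mathbb C$. Let $S$ be the sector $\{|\arg w|<\pi/4\}$. Suppose that $p\to b\in B$ within $\Sigma\cap F^{-1}(S)$. By (3), eventually $\operatorname{Re}\zeta\ge|\zeta|/2$, so $\sigma\sim|g|^2$. Since $Y$ is bounded, (3) then gives

$$\operatorname{Re}\big(V(b)e^{i\operatorname{Im}\zeta}\big)\to0.$$

Thus, for any $\varepsilon>0$, the number $\operatorname{Im}\zeta$ is eventually within $\varepsilon$ of a fixed coset of $\pi\mathbb Z$.

Near $b$ we have $|dF/d\zeta|\le2$. The map $\zeta$ also has bounded valence there. Indeed, the punctured half-disc is covered by finitely many regions that are half-planes in the coordinate $\xi$. On each of them $\operatorname{Re}(d\zeta/d\xi)>0$, so $\zeta$ is injective. Consequently

$$\operatorname{area}\big(F(\Sigma)\cap S\cap\{|w|<T\}\big)\le C\varepsilon T^2+C_\varepsilon\qquad(T\ge1),$$

with $C$ independent of $\varepsilon$. So some $c_0\in S$ is not in $F(\Sigma)$.

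As $p\to b$ in $\Sigma$, (3) and (4) give

$$F+s\bar G=\zeta+s\beta|g|^2+o\big(|\zeta|+s|g|^2\big)$$

uniformly for $0\le s\le1$. By (5), this tends to infinity uniformly in $s$. Away from $B$ the set $\Sigma$ is compact. Hence there is $c>0$ such that $|F+s\bar G-c_0|\ge c$ on $\Sigma$ for all small $s$.

Take $Z^*=(F-c_0)/\lambda+\lambda\bar G$. For small $\lambda$ we have $|Z^*|\ge c/\lambda>r$ on $\Sigma$. Off $\Sigma$ we have $|Y|>r$. ∎

## 5. Moving the singular points

The next lemma is a version of the exposing of boundary points due to Forstnerič and Wold [11]. We give a proof because we need the moved points to remain accessible from outside.

**Lemma 5.1.** *Let $K\subset\mathring L_0$ be Runge domains, with $L_0$ connected. Let $Q\subset\mathring L_0$ be compact, and let $P\subset\mathring K$ and $A\subset bK$ be finite. Suppose that the points of $A$ are joined to $bL_0$ by disjoint arcs with interiors in $\mathring L_0\setminus K$, and that these arcs reach every component of $bL_0$.*

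*Then there are holomorphic embeddings $\psi$ of neighbourhoods of $K$ into $M$, converging to the identity locally uniformly on $K\setminus A$, such that:*

1. *$\psi$ fixes $P$, and $\psi|_K$ is homotopic to the inclusion relative to $P$.*
2. *There is a connected Runge domain $L\subset L_0$ with $Q\subset\mathring L$ and $\psi(K)\subset L$. The set $\psi(K)\cap bL$ consists of disjoint arcs $J_a$, $a\in A$, with $\psi(a)$ interior to $J_a$. Every component of $bL$ contains one of these arcs. For fixed $\psi$, they may be taken arbitrarily short.*

*Proof.* Make the arcs real analytic, normal to $bK$ and transverse to $bL_0$. Their tangent fields extend holomorphically to neighbourhoods. Runge approximation with interpolation gives a holomorphic vector field $\mathcal V$ on $M$ with the following properties. It vanishes on $P$, and $\mathcal V(a)$ is an outer normal to $K$ for $a\in A$. Its real trajectories from $A$ are again disjoint arcs as above, crossing $bL_0$ transversely at times $T_a$.

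Denote its complex-time flow by $\mathrm{Fl}_t$. The map $t\mapsto\mathrm{Fl}_t(a)$ is a chart on a thin rectangle around $[0,T_a]$. Choose $\ell_a\in(0,T_a)$ so that the trajectory misses $Q$ for $t\in[\ell_a,T_a]$.

Take $z_a\in\mathcal O(M)$ vanishing only at $a$, with $dz_a(\mathcal V(a))=1$. For small $s>0$, the set $z_a(K)$ meets the disc $|z-s|\le s$ only at $0$. Hence $w_a=z_a/(1-z_a/(2s))$ is holomorphic near $K$ and has negative real part on $K\setminus\{a\}$. Near $a$ we have $w_a=t+O(t^2)$.

For small $\varepsilon>0$ put $\delta_a=e^{-\ell_a/\varepsilon}$. Using the principal logarithm, define

$$\tau=-\varepsilon\sum_{a\in A}\log(\delta_a-w_a),\qquad\psi(p)=\mathrm{Fl}_{\tau(p)}(p).$$

As $\varepsilon\to0$, we have $\tau\to0$ uniformly near every compact subset of $K\setminus A$. On $K$ near $a$,

$$\operatorname{Im}\tau=O(\varepsilon),\qquad-O(\varepsilon)\le\operatorname{Re}\tau\le\ell_a+O(\varepsilon),\qquad\tau(a)=\ell_a+O(\varepsilon).$$

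So $\psi$ is well defined and $\psi(K)\subset\mathring L_0$. Scaling $\tau$ to zero gives property 1.

In the chart at $a$, we have $\psi=t+\tau$ and

$$\frac{d(t+\tau)}{dw_a}=\frac{dt}{dw_a}+\frac\varepsilon{\delta_a-w_a}+O(\varepsilon).$$

For a small fixed $\rho$, this has positive real part on the convex set $\{|w_a|<\rho,\ \operatorname{Re}w_a<\delta_a\}$. Thus $t+\tau$ is injective there.

Let $U_a$ be the neighbourhood $\{|w_a|<\rho\}$ of $a$, and take a much smaller neighbourhood $U_a'$. For small $\varepsilon$, the map $\psi$ is an injective immersion on each $K\cap U_a$ and on $K\setminus\bigcup U_a'$. Moreover $\psi(K\cap U'_a)$ lies close to the trajectory from $a$, so it misses $\psi(K\setminus U_a)$. Hence $\psi$ embeds a neighbourhood of $K$.

Along the segment $0\le w_a<\delta_a$, the real part of $t+\tau$ increases from $\ell_a+O(\varepsilon)$ to $+\infty$, and its imaginary part is $O(\varepsilon)$. An initial part of this segment is therefore mapped to an arc from $\psi(a)$ to $bL_0$ that misses $Q$. By the injectivity just proved, this arc meets $\psi(K)$ only at $\psi(a)$.

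Remove from $L_0$ a thin strip along each of these arcs, ending on a short arc $J_a\subset b\psi(K)$, and round the corners. The resulting domain $L$ is isotopic to $L_0$ and has property 2. ∎

## 6. Proof of Theorem A

Call a piece $(K,A,X)$ *compatible* if $\Lambda\cap bK=\emptyset$, $X=f$ on $\Lambda\cap K$, and $\operatorname{Im}\int_c\partial X=\mathfrak q(c)$ for all $c\in H_1(\mathring K,\Lambda\cap K)$.

**Proposition 6.1.** *Let $(K,A,X)$ be a connected, full, compatible piece walled at height $R$. Let $C\subset\mathring K$ be a domain and let $r\le R$. Assume that*

$$|X|>r\ \text{ on }K\setminus\mathring C,\qquad|f|>r\ \text{ on }\Lambda\setminus K.$$

*Let $Q\subset M$ be compact, $R'\ge R$, and $\varepsilon>0$. There is a connected, full, compatible piece $(L,\widetilde A,\widetilde X)$ walled at height $R'$ such that*

$$Q\cup K\subset\mathring L,\qquad|\widetilde X-X|<\varepsilon\ \text{ on }C,\qquad|\widetilde X|>r\ \text{ on }L\setminus\mathring C.$$

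*Proof.* **Step 1: add the interpolation points and move the singularities.** Choose a connected Runge domain $L_0$ with $Q\cup K\subset\mathring L_0$ and $\Lambda\cap bL_0=\emptyset$. Enlarge $Q$ to contain $K$ and $\Lambda\cap L_0$.

At each $p\in\Lambda\cap L_0\setminus K$, add a small model disc from Lemma 4.1. Take it walled at height $R$, with value $f(p)$ at $p$ and with $|X|>r$. We call $p$ its centre.

The union of $K$ and these disjoint discs is Runge, so every component of its complement in $L_0$ meets $bL_0$. This remains true after removing disjoint arcs that run from the union to $bL_0$. We can therefore join the singular points to $bL_0$, one after another, by disjoint arcs. Near each component of $bL_0$ not yet reached, add one more model disc, walled at height $R$ and with $|X|>r$. Join its singular point to that component.

Let $P$ consist of $\Lambda\cap L_0$, the centres of the extra discs, and a base point $p_0\in\mathring C$. Apply Lemma 5.1 to the union of $K$ and all the discs, and transport the piece by $\psi$. We obtain a compatible piece $(K',A',X\circ\psi^{-1})$, walled at height $R$, and a domain $L\supset K'$ with $A'\subset bL$. The domain $K'$ is Runge because $\psi$ is homotopic to the inclusion.

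Choose the arcs $J_a$ so short that $h>R'$ on them. The set where the original map has norm at most $r$ is a compact subset of $\mathring C$. So, for $\psi$ close enough to the identity:

> **(i)** The current map is full, is within $\varepsilon$ of $X$ on $C\subset\mathring K'$, and has norm greater than $r$ on $K'\setminus\mathring C$.

Here fullness refers to the component containing $C$. From now on, $h$, $Y$ and the datum refer to the current map.

**Step 2: extend along arcs.** Every component of $L\setminus K'$ meets $bL$, and none contains a whole circle of $bL$. Cut these components into discs by disjoint smooth arcs in $\mathring L$ with endpoints on $bK'$. Cut further by such arcs to separate the components of $bL\setminus K'$ from one another. Let $\Gamma$ be the union of the cuts.

Each component $\Omega_k$ of $L\setminus(K'\cup\Gamma)$ is then homeomorphic to a closed half-plane, whose boundary line is a component of $bL\setminus K'$. Thus $K'\cup\Gamma$ is a deformation retract of $L$.

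Extend the datum continuously over $\Gamma$ by Lemma 3.2(a). Choose the real parts of the integrals so that the map extends continuously to $\Gamma$. Choose the imaginary parts so that $\operatorname{Im}\int\Phi=\mathfrak q$ on $H_1(K'\cup\Gamma,\Lambda\cap L)$. This is possible because the difference vanishes on relative cycles in $K'$, so it depends only on the multiplicities of the arcs. Since $h>R$ at the endpoints, the lemma lets us keep $h>R$ on $\Gamma$.

For each $k$, take $z_k\in\mathcal O(M)$ whose only zero is simple and lies in $\Omega_k\cap bL$. Straighten $bL$ near that zero and multiply $z_k$ by a suitable large constant. Within a fixed neighbourhood of $L\cup\widehat{K'}$, the sets $\{|z_k|\le2\}$ are then disjoint small coordinate discs missing $\widehat{K'}\cup\Gamma$. In each of them, $L$ is given by $\operatorname{Im}z_k\ge0$.

The set $J=bL\setminus\bigcup_k\{|z_k|<1\}$ consists of the arcs $J_a$, prolonged at both ends. Extend the datum continuously over the prolongations, with $\int|\Phi|$ so small that $h>R'$ on them. At their endpoints $z_k=\pm1$, take $g_2=\dots=g_m=1$, so that $\partial h=\omega$. Choose $\omega$ there so that $h_x(-1)>0>h_x(1)$ in the coordinate $z_k$. We now have:

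> **(ii)** The piece on $K'$ is walled at height $R$. Also $h>R$ on $\Gamma$, and $h>R'$ on $J\setminus A'$.

By Lemma 2.1, (i) and (ii) persist under small perturbations of the datum on $\widehat{K'}\cup\Gamma\cup J$.

Choose a finite graph $\mathcal C$, with $\Gamma\subset\mathcal C\subset\mathring K'\cup\Gamma$, that is a deformation retract of $L$ and has $P$ among its vertices. In each model disc, take it to be a star at the centre. Each edge can then be taken to contain either a whole arc of $\Gamma$ or an arc in $\psi(\mathring K)$. So $\Phi$ is full on every edge.

All changes below preserve the edge integrals and the value at $p_0$. They therefore give single-valued maps and preserve compatibility.

**Step 3: extend to $L$.** The set $\widehat{K'}\cup\Gamma\cup J$ is Runge. Lemma 3.1(a) gives a datum on $M\setminus A'$ and a map on $L\setminus A'$. For close approximation, (i), (ii) and the inequalities for $h_x(\pm1)$ still hold.

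**Step 4: close the walls.** Apply Lemma 4.2 at height $R'$ in each coordinate $z_k$. This gives finite sets $B_k\subset bL$ and multipliers $\phi_k$. Put $B=\bigcup B_k$ and $\phi=\prod_k\phi_k(z_k)$. Replace $\omega$ by $\phi e^u\omega$, where $u$ is given by Lemma 3.1(c).

As $\delta\to0$, the factor $\phi e^u$ tends to $1$ uniformly on $L\cup\widehat{K'}$ outside the discs $\{|z_k|<1\}$. On the $k$-th half-disc, $\phi e^u/\phi_k(z_k)$ also tends to $1$. The tolerances $\varepsilon_0$ do not depend on $\delta$. So for small $\delta$, property 3 of Lemma 4.2 applies, and (i) and (ii) persist. Hence

$$h>R'\quad\text{on }bL\setminus(A'\cup B).$$

From now on $\omega,g_2,\dots,g_m$ are fixed, and therefore so is $Y$.

**Step 5: push the low parts away.** The frontier of $\Omega_k$ in $L$ lies in $(bK'\cup\Gamma)\setminus A'$, where $h>R$. So there is a smooth closed disc $\Delta_k\subset\Omega_k$ that contains $\Omega_k\cap\{h\le R\}$ and a neighbourhood of $B_k$ in $L$.

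Let $\mu_b$ be the order of the pole of $\Psi$ at $b\in B_k$. Near $\Delta_k$, consider

$$g^*=e^{\Pi(z_k)}\,\phi_k(z_k)\prod_{b\in B_k}\big(z_k-z_k(b)\big)^{\mu_b+1},$$

where $\Pi$ is a polynomial. The form $dg^*/g^*$ has a pole of order $\mu_b+1$ at $b$. Hence $\omega/dg^*$ is holomorphic and nonzero at $b$. Choose $\Pi$ so that its value at every $b\in B_k$ is $1$. By Lemma 4.3, after multiplying $g^*$ by a constant we obtain a piece $(\Delta_k,B_k,(Z^*,Y))$ with $|(Z^*,Y)|>r+1$.

Join each $\Delta_k$ to $K'\cup\Gamma$ by one arc through the interior of $\Omega_k$. Let $E$ be the union of $\widehat{K'}$, $\Gamma$, these arcs and the sets $\widehat\Delta_k$. It is Runge.

Keep $g$ on $\widehat{K'}\cup\Gamma$, and replace it by $g^*$ on $\widehat\Delta_k$. On the joining arcs, choose $g$ by Lemma 3.2(b). We can arrange that continuing $Z$ along the $k$-th arc gives $Z^*+c_k$ on $\Delta_k$, with $|c_k|<1$.

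Now apply Lemma 3.1(b) on $E$. We obtain a compatible piece $(L,A'\cup B,\widetilde X)$, with $\widetilde X=(\widetilde Z,Y)$. For close approximation, Lemma 2.1 shows that (i) and (ii) hold and that $|\widetilde X|>r$ on every $\Delta_k$. On the rest of $L\setminus K'$ we have $|\widetilde X|\ge h>R\ge r$.

It remains to check the wall condition at $b\in B$. Along the real axis near $b$, the final function $g$ satisfies

$$|g|\asymp|\phi_k|\,|z_k-z_k(b)|^{\mu_b+1}\to\infty,\qquad|dg/dz_k|\asymp|\phi_k|.$$

By Lemma 4.2, $h$ increases towards $b$ and $|h_x|\ge c|dg/dz_k|$. Integrating gives $h\ge c|g|-\text{const}$. So the piece is walled at height $R'$. ∎

**Proof of Theorem A.** Start with a coordinate disc $K_0$ disjoint from $\Lambda$, with no singular points and with datum $\omega=dz$, $g=e^z$, $g_j=e^{jz}$. This gives a full compatible piece $X^0$, walled at some height $R_0<0$. Choose a disc $C_0\subset\mathring K_0$, and put $R_j=j$ for $j\ge1$.

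Proposition 6.1 inductively gives connected, full, compatible pieces $(K_j,A_j,X^j)$ walled at height $R_j$. For $j\ge1$, the set $\{|X^j|\le j\}$ is compact in $\mathring K_j$. Choose a domain $C_j\subset\mathring K_j$ containing this set and $K_{j-1}$ in its interior. Taking the sets $Q$ large, we ensure that the $C_j$ exhaust $M$. At stage $j$ we apply the proposition with

$$r_j=\min\Big\{R_j,\ \inf_{\Lambda\setminus K_j}|f|-1\Big\},$$

and obtain

$$|X^{j+1}-X^j|<\varepsilon_j\ \text{ on }C_j,\qquad|X^{j+1}|>r_j\ \text{ on }K_{j+1}\setminus\mathring C_j.$$

If $n\ge5$ and $f$ is injective, we also make $X^{j+1}$ injective on $C_{j+1}$. For this we use Lemma 3.3 with $P=\Lambda\cap K_{j+1}$, or with a single point if that set is empty. Lemma 2.1 shows that the other conditions persist.

Choose $\varepsilon_0<\frac12$ and $\varepsilon_{j}<\varepsilon_{j-1}/2$. Take $\varepsilon_j$ so small that every harmonic map within $2\varepsilon_j$ of $X^j$ on $C_j$ is full. In the injective case, for $j\ge1$, require also that every such map is injective on $C_{j-1}$. This is possible by the Cauchy estimates.

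The $X^j$ converge locally uniformly to a full harmonic map $X$ with $\partial X\cdot\partial X=0$. It satisfies items 1 and 4. By fullness, none of the $n$ forms on the left in (1) vanishes identically. By Hurwitz's theorem they have no zeros. So $X$ is a conformal minimal immersion satisfying item 2.

We have $|X|\ge j-1$ on $bC_j$. A divergent path crosses all but finitely many of these boundaries, so its image is unbounded. Hence $X$ is complete.

Finally, $|X|\ge r_j-1$ on $C_{j+1}\setminus C_j$. If $f$ is proper, then $r_j\to\infty$, so $X$ is proper. ∎

**Remark.** The induction may start from any connected, full, compatible piece without singular points. For $n=3$, every nonflat conformal minimal immersion without vertical normals is full and has the form (1). Hence proper immersions are dense, in the compact-open topology, among the nonflat conformal minimal immersions $M\to\mathbb R^3$ whose Gauss map omits both poles.

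## 7. Proofs of Theorem B and Corollary C

**Proof of Theorem B.** Give $M$ a complete conformal metric $ds_0$ of constant curvature $0$ or $-1$, with distance $d$, and fix $o\in M$. Unit balls in the universal cover give holomorphic immersions $\varphi_x:\overline{\mathbb D}\to M$ with $\varphi_x(0)=x$. They all pull $ds_0$ back to the same smooth metric on $\overline{\mathbb D}$.

Choose a divergent sequence $(p_k)$ such that $d(x,\{p_k\})\to0$ as $x\to\infty$ in $M$. Choose points $q_k$ with $d_k:=d(p_k,q_k)<1$ and $d_k\to0$. All these points can be taken distinct and outside a given closed discrete set. Let $\Lambda_0=\{p_k,q_k:k\ge1\}$, and choose $f_0$ so that

$$|f_0(p_k)|\ge\exp\exp\big(d(o,p_k)^2\big),\qquad|f_0(p_{k+1})|\ge|f_0(p_k)|+3,\qquad0<|f_0(p_k)-f_0(q_k)|\le d_k^2.$$

This map is proper and injective. Let $X$ be a complete conformal minimal immersion extending it.

**Claim.** *The derivative of $\mathcal G_X$, measured in $ds_0$ and the Fubini–Study metric, is unbounded.*

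Suppose it is bounded. Write the induced metric as $e^u\,ds_0$. In a chart, $\Delta\log|\partial X/dz|$ is a constant multiple of the energy density of $\mathcal G_X$. So the Laplacians of the functions $u\circ\varphi_x$ are uniformly bounded. Subtracting their Green potentials, we find holomorphic functions $w_x$ on $\mathbb D$, without critical points and with $w_x(0)=0$, such that

$$\big|u\circ\varphi_x-\log|w_x'|\big|\le C\quad\text{on }\mathbb D.\tag{11}$$

Here and below, constants are independent of $x$.

*Step 1: $\inf u=-\infty$.* Otherwise, (11) and Harnack's inequality give $u(y)\le3u(x)+C$ whenever $d(x,y)\le c$, for some $c>0$. Iterating along geodesics gives $u(x)\le Ce^{Cd(o,x)}$. Integrating gives $|X(x)|\le\exp(Ce^{Cd(o,x)})$ for a larger $C$. This contradicts the growth of $f_0(p_k)$.

*Step 2: univalent discs are small.* Let $\rho_x$ be the largest radius such that the inverse branch of $w_x$ fixing $0$ extends to a holomorphic map $\{|w|<\rho_x\}\to\mathbb D$. The Schwarz lemma gives $\rho_x\le|w_x'(0)|$. We show that

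$$\rho_xe^{-u(x)}\to0\quad\text{as }x\to\infty.\tag{12}$$

If not, there is $\varepsilon>0$ such that $\rho_x\ge\varepsilon|w_x'(0)|$ along a divergent sequence. By Koebe's quarter theorem, $w_x$ is univalent on $|z|<\varepsilon/4$. By the distortion theorem and (11), the harmonic maps $e^{-u(x)}X\circ\varphi_x$ have uniformly bounded derivatives on $|z|\le\varepsilon/8$. Their differentials at $0$ are conformal and have a fixed nonzero norm. By the Cauchy estimates, these maps are uniformly bi-Lipschitz on a fixed smaller disc $D'$.

Far along the sequence, $\varphi_x(D')$ contains two distinct points $p_k,p_l$, together with $q_k$. The upper Lipschitz bound and $|X(p_k)-X(p_l)|\ge3$ give $e^{u(x)}\ge c>0$. The lower bound gives

$$c\,e^{u(x)}d_k\le|X(p_k)-X(q_k)|\le d_k^2.$$

These inequalities are incompatible as $k\to\infty$. This proves (12).

*Step 3: descent.* We lift a segment, as in Osserman's classical incompleteness arguments [15]. The image of the maximal inverse branch is not relatively compact in $\mathbb D$. Otherwise it would extend to a larger disc, since $w_x'\ne0$. So some radial segment lifts to a path starting at $0$, of Euclidean length greater than $\frac12$, along which $\int|w_x'||dz|<\rho_x$. At some point of this path, $|w_x'|\le2\rho_x$.

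By (11) and (12), there is therefore a nonempty compact set $K\subset M$ such that every $x\notin K$ admits a point $y$ with

$$e^{u(y)}\le\tfrac12e^{u(x)},\qquad\operatorname{dist}_X(x,y)\le e^{u(x)}.$$

By Step 1, we can start at a point where $u<\min_Ku$. Iterating gives a sequence that never enters $K$. It is Cauchy for the induced distance $\operatorname{dist}_X$, and $u\to-\infty$ along it, so it has no limit in $M$. This contradicts completeness and proves the Claim.

Suppose now that $n=3$ and that three values are taken only finitely often. Then $\mathcal G_X\circ\varphi_x$ omits them for all $x$ outside a compact set. Montel's theorem bounds the derivatives of these maps at $0$, contradicting the Claim.

For general $n$, Green [13] proved that the complement of $2n-1$ hyperplanes in general position in $\mathbb{CP}^{n-1}$ is hyperbolically embedded. Thus holomorphic discs in this complement have uniformly bounded Fubini–Study derivative at the centre. By the Claim, $\mathcal G_X$ cannot omit $2n-1$ such hyperplanes. ∎

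**Proof of Corollary C.** Theorem B shows that $E$ must have at most two points.

Conversely, let $f:\Lambda\to\mathbb R^3$ be given. We may assume that $\Lambda$ contains a point $p_0$ and that $E$ has exactly two points. The group $SO(3,\mathbb C)$ acts on the conic $\{z\cdot z=0\}\cong\mathbb S^2$ as the full Möbius group. Choose $T\in SO(3,\mathbb C)$ taking the poles to $E$, and put $\widehat f=T^{-1}f:\Lambda\to\mathbb C^3$.

Apply Theorem A with values $\operatorname{Re}\widehat f$ and with $\mathfrak q(c)=\frac12\operatorname{Im}\widehat f(bc)$. Here $bc$ is the boundary of the relative cycle $c$, and $\widehat f$ is extended linearly. Then

$$\mathcal Z=\widehat f(p_0)+2\int_{p_0}\partial X$$

is a single-valued holomorphic null immersion extending $\widehat f$. The conformal minimal immersion $\operatorname{Re}(T\mathcal Z)$ extends $f$, and its Gauss map omits $E$. Its metric is comparable to that of $X$, so it is complete.

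For the last assertion, take $\Lambda_0$ in Theorem B disjoint from $\Lambda$, and apply Theorem A to the proper map $f\cup f_0$. The resulting proper immersion has a Gauss map that omits both poles. By Theorem B it omits nothing else. ∎
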